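# Cohomology of Severi varieties: a sharp vanishing theorem and a counterexample

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We work over $\mathbb C$. Fix a line $l\subset\mathbb P^2$ and a point $p\in l$, and put
$$N=n(n+3)/2,\qquad D=3(n-1)^2 .$$
Let $V_{n,d,m}$ be the locus of irreducible curves of degree $n$ that have $d\ge1$ nodes, no other singularities, and smooth contact of order at least $m$ with $l$ at $p$. Its closure $\overline V_{n,d,m}\subset\mathbb P^{N-m}$ carries the reduced structure. For $m=0$ this is the classical Severi variety. A projective scheme $V$ is *$r$-normal* if every section of $\mathcal O_V(r)$ comes from a form of degree $r$.

**Previous results.** The main theorem of Treger [T, Theorem 5.2] asserts that
$$H^1(\overline V_{n,d,m},\mathcal O(r))=0\quad\text{for all }n,d,m\text{ and all }r\in\mathbb Z. \tag{$*$}$$
For $d=1$ the variety is a hypersurface, so the first nontrivial case is $d=2$. Caporaso and Harris [CH] later determined the relevant hyperplane sections as cycles. Chipalkatti [Ch] resolved the ideals of the loci of reducible cubics. Cadman, Mond and van Straten [CMS] studied equations and the Cohen–Macaulay property for Severi strata in local deformation spaces. I know of no earlier vanishing statement for these projective varieties that goes beyond $(*)$.

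**New results.** For two nodes we replace the single group $H^1$ by the optimal range, which contains about $n^2/2$ groups.

**Theorem A.** *Let $n\ge4$, $m\in\{0,1\}$, $V=\overline V_{n,2,m}$ and $e=\dim V=N-m-2$.*

1. *$H^i(V,\mathcal O(r))=0$ for all $r\in\mathbb Z$ and all $1\le i\le e-3$.*
2. *This range is sharp: $H^{e-2}(V,\mathcal O(D-N+m-1))\cong\mathbb C$.*
3. *$V$ is $r$-normal for every $r$.*
4. *The coordinate ring of $V\subset\mathbb P^{N-m}$ has projective dimension exactly $4$. The ideal is generated in degrees $D-4$ and $D-3$, and has the free resolution (2.2) below.*

For any number of nodes we prove vanishing, together with $r$-normality, in a range of twists.

**Theorem B.** *The variety $V=\overline V_{n,d,0}$ is $r$-normal and satisfies $H^1(V,\mathcal O(r))=0$ for all $r\le0$. If $n\ge 2d+1$, both conclusions hold for all*
$$r\le 3(n-1)^2-\tfrac{21}{2}(d-1).$$

Some restriction on $(n,d,m,r)$ is unavoidable, because $(*)$ is false.

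**Theorem C.** $H^1(\overline V_{4,3,4},\mathcal O(9))\ne0$.

Thus [T, Theorem 5.2] cannot be strengthened in its full generality, and we use no result of [T]. The gap in its proof is identified in Remark 4.2. We do not settle $(*)$ for $d=2$, $m\ge2$, or for $d\ge3$, $m=0$ outside the range of Theorem B.

## 1. Preliminaries

Choose coordinates with $l=\{X_0=0\}$ and $p=[0:0:1]$, and put $x=X_1/X_0$, $y=X_2/X_0$. Let $W_n$ be the space of forms of degree $n$, identified with polynomials in $x,y$ of degree at most $n$. Let $S=\mathbb C[W_n]$, with irrelevant ideal $\mathfrak m$. Let $\Delta=\Delta_n\in S$ be the discriminant, which is irreducible of degree $D$. For $h\in W_n$, write $\partial_h$ for the derivative on $W_n$ in the direction $h$.

### Nodes

For a polynomial $f(x,y)$, let $M$ be its $2\times2$ Hessian matrix and $H=\det M$. A nondegenerate critical point $c$ varies holomorphically with $f$, as does its critical value $t=f(c)$. Differentiating $\nabla f(c)=0$ gives
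$$\partial_ht=h(c),\qquad \partial_hc=-M^{-1}\nabla h,\qquad \partial_h\big(H(c)\big)=\operatorname{tr}(M^{\rm adj}\nabla^2h)-(\nabla H)^{T}M^{-1}\nabla h. \tag{1.1}$$

If the total Tjurina number of $f$ is at most $n+1$, then near $f$ the space $W_n$ maps submersively to the product of the versal deformation spaces of the singularities. In that case $\Delta$ is a unit times the product of the local discriminants. A node contributes the factor $t$.

### Adjoints

Let
$$E=\{(f,c)\in W_n\times\mathbb P^2: f\text{ is singular at }c\}.$$
This is a vector bundle over $\mathbb P^2$, cut out by a regular section of $\mathcal O(n-1)^3$. Hence $\omega_E=\mathcal O_E(3n-6)$. The projection $\pi:E\to\{\Delta=0\}$ is proper and birational.

For $g\in S$, let $\theta(g)$ be the pullback to $E$ of the Poincaré residue of $g\,\mathrm{vol}/\Delta$. It is a rational section of $\omega_E$, and it determines $g$ modulo $\Delta$. Near a curve with one affine node, $\theta(g)=H(c)\,(tg/\Delta)|_{t=0}$.

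The trace map $\pi_*\omega_E\to\omega_{\{\Delta=0\}}$ shows that every regular section of $\omega_E$ has the form $\theta(g)$. In particular, for each $\phi\in W_{3n-6}$ there is a unique $A_\phi\in S_{D-3}$ with $\theta(A_\phi)=\phi$. The map $\phi\mapsto A_\phi$ is linear and $SL_3$-equivariant. Near a curve whose singularities are at most three affine nodes $c_i$, we have
$$\frac{A_\phi}{\Delta}=\sum_i\frac{\phi(c_i)}{H(c_i)\,t_i}+\text{holomorphic}, \tag{1.2}$$
since the difference has no pole in codimension one.

### Curves through a point

Write $f=\sum a_{ij}x^iy^j$, and let $o$ be the origin.

**Lemma 1.1.** *Let $V=\overline V_{n,d,0}$. The scheme $V\cap\{a_{00}=0\}$ is reduced, and the members of $V_{n,d,0}$ that are smooth at $o$ are dense in it. The pair $a_{00},a_{10}$ is a regular sequence on $\mathcal O_V$ along its zero locus.*

*Proof.* The universal curve in $V\times\mathbb P^2$ is flat over the reduced scheme $V$ and has reduced generic fibres. So it is reduced, and the smooth points of members of $V_{n,d,0}$ are dense in it. Its projection to $\mathbb P^2$ is locally trivial, by the action of $SL_3$, with fibre $V\cap\{a_{00}=0\}$. This proves the first statement.

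No component of $V$ lies in $\{a_{00}=0\}$. The stabiliser of $o$ is connected and transitive on tangent directions, so no component of the fibre lies in $\{a_{10}=0\}$. ∎

## 2. Two nodes: proof of Theorem A

Let $n\ge4$, let $I\subset S$ be the ideal of $\overline V_{n,2,0}$, and let $R=S/I$. Write $\mathcal T$ and $\Omega$ for the tangent and cotangent bundles of $\mathbb P^2$, and also for their pullbacks to $E$.

On $E$ the Hessian is intrinsic and linear in $f$. It gives an exact sequence
$$0\to\mathcal T(3n-6)\xrightarrow{\,M\,}\Omega(4n-6)\to\mathcal G\to0. \tag{2.1}$$
The cokernel $\mathcal G$ is a maximal Cohen–Macaulay module of rank one on the integral divisor $K=\{H=0\}\subset E$. We grade spaces of sections on $E$ by their degree in $f$.

### Three resolutions

We use [W, Theorem 5.1.2]. For a vector bundle $\mathcal V$ on $\mathbb P^2$, it gives a complex of graded free $S$-modules
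$$F_i=\bigoplus_j H^j\big(\mathbb P^2,\textstyle\bigwedge^{i+j}(\mathcal O(1-n)^3)\otimes\mathcal V\big)\otimes S(-i-j)$$
with $H_{-i}(F_\bullet)=H^i(E,\mathcal V)$.

Put $U_k=H^0(\mathbb P^2,\Omega(k))$, and abbreviate $U\otimes S(-j)$ to $U(-j)$. Since $\mathcal T(3n-6)=\Omega(3n-3)$, Bott's formula gives the following nonzero terms.

| $\mathcal V$ | $F_0$ | $F_1$ | $F_2$ | $F_3$ |
|---|---|---|---|---|
| $\mathcal O(3n-6)$ | $W_{3n-6}(0)$ | $W_{2n-5}^3(-1)\oplus\mathbb C(-3)$ | $W_{n-4}^3(-2)$ | |
| $\Omega(4n-6)$ | $U_{4n-6}(0)$ | $U_{3n-5}^3(-1)$ | $U_{2n-4}^3(-2)$ | $U_{n-3}(-3)$ |
| $\mathcal T(3n-6)$ | $U_{3n-3}(0)$ | $U_{2n-2}^3(-1)$ | $U_{n-1}^3(-2)\oplus\mathbb C(-3)$ | |

The two copies of $\mathbb C$ are $H^2(\mathcal O(-3))$ and $H^1(\Omega)$.

There are no terms of negative index. So each row resolves $H^0(E,\mathcal V)$, and the higher cohomology on $E$ vanishes. Therefore (2.1) stays exact on global sections, and $U_{4n-6}$ generates $H^0(\mathcal G)$ as an $S$-module.

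### The ideal

**Proposition 2.1.** *There is an exact sequence of graded $S$-modules*
$$0\to H^0(\omega_E)(3-D)\to I/(\Delta)\to H^0(\mathcal G)(4-D)\to0 .$$

*Proof.* **Step 1: the poles of $\theta(g)$.** Let $B\subset E$ be the closure of the set of pairs $(f,c)$ such that $f$ has a second singular point. It is an irreducible divisor. By Bertini's theorem its general member has exactly two nodes. Such a curve is irreducible, since a reducible nodal curve has at least $n-1$ nodes. So $\pi(B)$ is the cone over $\overline V_{n,2,0}$.

For every $g$, the form $\theta(g)$ is regular off $B\cup K$. Near a two-nodal curve, $\Delta$ is a unit times $t_1t_2$ and $I=(t_1,t_2)$. Thus $\theta(g)$ is regular along $B$ if and only if $g\in I$. This gives the first map of the sequence.

Let $K'\subset K$ be the closure of the locus where $M$ has rank one and the cubic term of $f$ at $c$ vanishes on $\ker M$. It is an irreducible divisor in $K$. By Bertini, its general member has a tacnode and no other singularity. We may therefore compute in the versal family $y^2+x^4+\alpha x^2+\beta x+\gamma$.

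In this family $E$ has coordinates $x,\alpha$, with $K=\{\alpha+6x^2=0\}$ and $K'=\{x=\alpha=0\}$. The ideal $I$ is generated by $\beta$ and $\alpha^2-4\gamma$. On $E$ we have
$$\beta=-2x(\alpha+2x^2),\qquad \alpha^2-4\gamma=(\alpha-6x^2)(\alpha+2x^2),$$
$$\theta(g)=\text{unit}\cdot\frac{g\,dx\,d\alpha}{(\alpha+2x^2)(\alpha+6x^2)^2}.$$
So for $g\in I$ the form $\theta(g)$ has at most a double pole along $K$. Its leading coefficient
$$\lambda(g)\in H^0\big(K,\omega_E(2K)|_K\big)$$
vanishes along $K'$.

At a general point of $K$, the vector $\partial_x$ lies in $\ker d\pi$ and is transverse to $K$. Hence a function $\pi^*g$ that vanishes on $K$ vanishes there to order at least two. It follows that $\ker\lambda=H^0(\omega_E)$.

**Step 2: equations of degree $D-4$.** Take $\tau=\sum\phi_j\otimes h_j\in W_{3n-6}\otimes W_n$ with $\sum\phi_jh_j=0$, and put
$$\eta=\sum\phi_j\,dh_j\in U_{4n-6},\qquad g_\tau=\Delta\sum\partial_{h_j}(A_{\phi_j}/\Delta).$$
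Every $\eta\in U_{4n-6}$ arises in this way. Indeed, $U_{4n-6}$ is spanned by the forms $qq'(X_idX_k-X_kdX_i)$ with $\deg q=3n-7$ and $\deg q'=n-1$, and such a form comes from $qX_i\otimes q'X_k-qX_k\otimes q'X_i$.

When we differentiate (1.2), the double poles cancel because $\sum\phi_jh_j=0$. We get
$$\frac{g_\tau}\Delta=\sum_i\frac1{t_i}\sum_j\partial_{h_j}\!\Big(\frac{\phi_j(c_i)}{H(c_i)}\Big)+\text{holomorphic}.$$
At one-nodal curves this shows that $g_\tau$ is a polynomial. At two-nodal curves it shows that $g_\tau\in I_{D-4}$. By (1.1),
$$\lambda(g_\tau)=(\nabla H)^TM^{\rm adj}\eta\,/\,H^2 .$$

**Step 3: the image of $\lambda$.** On $K$ we have $M^{\rm adj}M=0$. So the last formula defines a homomorphism $\iota:\mathcal G\to\omega_E(2K)|_K$. The constructions are $SL_3$-equivariant, so it suffices to study $\iota$ in the affine chart.

Where $M$ has rank one, $M^{\rm adj}$ is a unit times $vv^T$, with $v$ spanning $\ker M$. Hence
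$$\iota(\eta)=\text{unit}\cdot\partial_v^3f(c)\,\eta(v)/H^2,$$
and $\partial_v^3f(c)$ is a reduced equation of $K'$. The remaining locus $\{M=0\}$ has codimension two in $K$, and $\mathcal G$ is Cohen–Macaulay. So $\iota$ identifies $H^0(\mathcal G)$ with the space of sections that vanish along $K'$.

By Step 1, the image of $\lambda$ lies in $H^0(\mathcal G)$. By Step 2, it contains the generators $U_{4n-6}$. ∎

### End of the proof

Write $U[j]$ for $U\otimes S(j-D)$, a free module generated in degree $D-j$. Take the mapping cone for (2.1), and apply the horseshoe lemma to Proposition 2.1 and to $(\Delta)\subset I$. This gives a free resolution $0\to G_3\to G_2\to G_1\to G_0\to I\to0$, not minimal, with
$$\begin{aligned}
G_0&=U_{4n-6}[4]\oplus W_{3n-6}[3]\oplus\mathbb C[0],\\
G_1&=(U_{3n-5}^3\oplus U_{3n-3})[3]\oplus W_{2n-5}^3[2]\oplus\mathbb C[0],\\
G_2&=(U_{2n-4}^3\oplus U_{2n-2}^3)[2]\oplus W_{n-4}^3[1],\\
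G_3&=(U_{n-3}\oplus U_{n-1}^3)[1]\oplus\mathbb C[0].
\end{aligned}\tag{2.2}$$
The generator $\Delta$ of degree $D$ is redundant by Euler's formula, since its partial derivatives lie in $I$.

In degree $-D$, the dual $G_3^*$ has dimension one and $G_2^*$ is zero. So $\operatorname{Ext}^4_S(R,S)_{-D}\cong\mathbb C$, and $R$ has projective dimension exactly $4$. By local duality,
$$H^i_{\mathfrak m}(R)=0\ \text{ for } i\le N-4,\qquad H^{N-3}_{\mathfrak m}(R)_{D-N-1}\cong\mathbb C.$$
Now $H^i(V,\mathcal O(r))=H^{i+1}_{\mathfrak m}(R)_r$ for $i\ge1$, and $r$-normality means $H^1_{\mathfrak m}(R)_r=0$. This proves Theorem A for $m=0$.

For $m=1$, apply Lemma 1.1 with $p$ in place of $o$. Since $\operatorname{depth}R\ge2$, it shows that the coordinate ring of $\overline V_{n,2,1}$ is the quotient of $R$ by the nonzerodivisor $f(p)$. So (2.2) restricts to a resolution on $\mathbb P^{N-1}$, and the same argument applies. ∎

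As a check, (2.2) gives $\deg V=225$ for $n=4$ and $\deg V=882$ for $n=5$. These are the known Severi degrees.

## 3. Any number of nodes: proof of Theorem B

Now let $I$ be the ideal of $V=\overline V_{n,d,0}$, and let $R=S/I$. Give $a_{ij}$ the weight $w(a_{ij})=i+j-1$. Let $w_0$ be the least weight of a $w$-homogeneous element of $I$ that is not divisible by $a_{00}$. Since $a_{00}$ is the only variable of negative weight, $w_0\ge0$.

**Lemma 3.1.** *If $(2n-3)r\le3w_0$, then $H^1_{\mathfrak m}(R)_r=H^2_{\mathfrak m}(R)_r=0$.*

*Proof.* These groups are $H^q_{\mathfrak m}(I)_r$ for $q=2,3$. Put $\mathfrak a_2=(a_{00},a_{10})$ and $\mathfrak a_3=(a_{00},a_{10},a_{01})$.

We have $H^j_{\mathfrak a_q}(I)=0$ for $j\le1$. By Lemma 1.1, the module $H^2_{\mathfrak a_3}(I)=H^1_{\mathfrak a_3}(R)$ is $\mathfrak m$-torsion. The spectral sequence $H^i_{\mathfrak m}H^j_{\mathfrak a_q}(I)\Rightarrow H^{i+j}_{\mathfrak m}(I)$ therefore gives weight-preserving injections
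$$H^q_{\mathfrak m}(I)\hookrightarrow H^q_{\mathfrak a_q}(I)\qquad(q=2,3).$$

The target is spanned by Čech classes $g/(a_{00}^ia_{10}^ja_{01}^k)$ with $g\in I$ and $i\ge1$. Because $I:a_{00}=I$, we may assume $a_{00}\nmid g$. So all weights of the target are at least $w_0+1$.

On the other hand, $H^q_{\mathfrak m}(I)_r$ is a finite-dimensional representation of $GL_3$. If it is nonzero, the symmetry permuting $X_0,X_1,X_2$ shows that its average weight is $(2n/3-1)r$. This is at most $w_0$, a contradiction. ∎

This proves Theorem B for $r\le0$. The rest follows from the next lemma, since $3(7n-13)/(2n-3)<21/2$.

**Lemma 3.2.** *If $n\ge2d+1$, then $w_0\ge(2n-3)(n-1)^2-(7n-13)(d-1)$.*

*Proof.* For $0\le k\le d$, let $Y_k$ be the space of tuples $(f,c_1,\dots,c_k)$ in which the $c_i$ are distinct points of $\mathbb P^2\setminus\{o\}$, $f(o)=0$, and $f$ is singular at each $c_i$. These conditions are independent, so $Y_k$ is a vector bundle over the configuration space. By Bertini, its general member has exactly $k$ nodes, and it is irreducible since $k<n-1$.

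Let $g\in I$ be $w$-homogeneous with $a_{00}\nmid g$. Then $g$ vanishes on $Y_d$ but not on $Y_0$. Choose $k\le d-1$ such that $g$ vanishes identically on $Y_{k+1}$ but not on $Y_k$. Let $Y'\subset Y_k$ be the closure of the image of $Y_{k+1}$.

Fix a general binary form $h(x,y)$ of degree $n$. We claim that on $Y_k$,
$$\operatorname{div}(\partial_h^k\Delta)=Y'+\sum_i\operatorname{div}h(c_i)+3\sum_i\operatorname{div}H(c_i). \tag{3.1}$$
Curves singular at $o$ have codimension two in $Y_k$, so there are three cases to check.

- At a curve with exactly $k$ nodes, $\Delta$ is a unit times $t_1\cdots t_k$. So $\partial_h^k\Delta$ is a unit times $\prod h(c_i)$ on $Y_k$.
- At a general point of $Y'$ there is one more factor $t_{k+1}$, which is a reduced equation of $Y'$.
- At a general point of $\{H(c_i)=0\}$, Bertini shows that the curve has one ordinary cusp and $k-1$ nodes. In the family $y^2+x^3+\alpha x+\beta$, the singular members have $(\alpha,\beta)=(-3x^2,2x^3)$. There $d(4\alpha^3+27\beta^2)=108x^3(x\,d\alpha+d\beta)$, which contributes a unit times $H(c_i)^3h(c_i)$.

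This proves (3.1). Since $g$ vanishes on $Y'$, the expression
$$g\cdot\prod_ih(c_i)H(c_i)^3\big/\partial_h^k\Delta \tag{3.2}$$
is a regular section of a line bundle on $Y_k$.

Move a general point of $Y_k$ by $f_s=s^{-1}f(sx,sy)$ and $c_i(s)=c_i/s$. As $s\to0$, the $c_i(s)$ tend to distinct points of $l$ at which $h\ne0$. So the path extends to $s=0$ inside $Y_k$.

The homogeneous form of $f_s$ is $s^{n-1}f(X_0/s,X_1,X_2)$. Hence, in a chart at the limit point, $H(c_i)$ vanishes to order $2n-4$. The function $g$ vanishes to order $w(g)$. The function $\partial_h^k\Delta$ vanishes to order $w(\Delta)-k(n-1)$, where $w(\Delta)=(2n-3)(n-1)^2$ by $SL_3$-invariance. Regularity of (3.2) gives
$$w(g)+3k(2n-4)\ge(2n-3)(n-1)^2-k(n-1).\qquad∎$$

## 4. The counterexample: proof of Theorem C

The variety $V=\overline V_{4,3,4}$ lies in $\mathbb P(W)=\mathbb P^{10}$, where $W=\mathbb Cx^4\oplus W_3$. Write
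$$f=ax^4+f_3+f_2+f_1+f_0$$
with $f_j$ homogeneous of degree $j$, and let $b$ be the coefficient of $y^3$. If $ab\neq0$, the quartic meets $l$ only at the smooth point $p$, so it is irreducible.

We use the following notation.

- $I\subset\mathbb C[W]$ is the ideal of $V$, and $J$ is its image in $\mathbb C[W]/(a)=\mathbb C[W_3]$.
- $T\subset W_3$ is the variety of products of three linear forms, and $I_T$ is its ideal.
- $\delta$ is the discriminant of the binary cubic $f_3$.
- For a conic $q$, $\epsilon(q)$ is the discriminant of its quadratic part.
- $\nu$ is the grading with $\nu(a_{ij})=3-i-j$. Thus $\nu(a)=-1$, and $I$ is $\nu$-homogeneous.

We need one published fact: *$(I_T)_4$ is an irreducible $SL_3$-module*, of dimension $35$ ([Ch, §4]; see also [RSW, §4.2]).

The plan is to construct a section of $\mathcal O(10)$ on the scheme $V\cap\{a=0\}$ that does not lift to $V$.

### 4.1. Two components of the hyperplane section

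**Lemma 4.1.** *(a) $J\subset I_T$.*

*(b) Let $f^0=\ell q\in W_3$, with $\ell$ a general line and $q$ a general conic tangent to $l$. Let $t_1,t_2$ be the critical values at its two nodes. There is a holomorphic unit $\upsilon$ near $f^0$ such that the germ $\{t_1=t_2=a-\upsilon\delta^2=0\}$ is smooth and lies in the cone over $V$. Every nearby quartic with $a=\upsilon\delta^2\ne0$ has an affine singular point.*

*Proof.* (a) Near a general triangle, $t_1,t_2,t_3,a$ are part of a coordinate system on $W$. The points with all $t_i=0$ and $a\ne0$ are irreducible quartics with three nodes.

(b) In the coordinates $z=X_0/X_1$, $v=X_2/X_1$, the quartic is $zC(z,v)+a$, where $C$ is the cubic. Near the point of tangency, the Morse lemma with parameters gives $C=\tilde v^2+\gamma(z)$. Here $\gamma'(0)$ is a unit and $\gamma(0)$ is a unit times $\delta$.

The function $z\gamma(z)$ has a nondegenerate critical point $z_*=\text{unit}\cdot\delta$. Its critical value is $-\upsilon\delta^2$ for a unit $\upsilon$. So if $a=\upsilon\delta^2\ne0$, the quartic has a node at $(z,\tilde v)=(z_*,0)$, which is off $l$.

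The functions $t_1,t_2,\delta,a$ are part of a coordinate system, because three points impose independent conditions on cubics. So the germ is smooth, and its points with $a\neq0$ are dense in it. They are irreducible quartics with three nodes. ∎

**Remark 4.2.** By (b), $V\cap\{a=0\}$ has a component whose residual cubic is tangent to $l$ away from $p$. Such components appear in [CH, Theorem 1.2]. They are wrongly excluded by [T, Theorem 2.2], on which the proof of $(*)$ depends.

### 4.2. Lifting the equations of triangles

For $ab\ne0$, the polynomial $f$ is $ax^4+by^3$ plus terms of lower weight for the weights $(3,4)$. So its critical scheme is finite and flat of degree $6$ over $\{ab\ne0\}$. For $\phi\in W_3$, define
$$\Delta_W=a^6b^8\prod_cf(c),\qquad u(\phi)=\sum_c\frac{\phi(c)}{f(c)H(c)},$$
where $c$ runs over the critical points. The second expression is a sum of Grothendieck residues with respect to $(f_x,f_y)$. So it is regular wherever $ab\Delta_W\ne0$, even when critical points coincide.

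**Lemma 4.3.** *$\Delta_W$ is a polynomial of degree $20$, and $u(\phi)$ is regular wherever $\Delta_W\neq0$. Moreover,*
$$\Delta_W|_{a=0}=\kappa\,\delta^2\Delta_3\quad(\kappa\in\mathbb C^*),\qquad u(\phi)|_{a=0}=A_\phi/\Delta_3 .$$

*Proof.* Near a general point of $\{a=0\}$, four critical points tend to those of the cubic. To find the other two, note that
$$a^3f(x/a,y/a)=x^4+f_3+O(a).$$
For general $f_3$, the polynomial $x^4+f_3$ has two nondegenerate critical points away from the origin, with nonzero critical values. For example, this holds for $f_3=y^3-3x^2y$. At these two points $f(c)$ has order $-3$ in $a$, $H(c)$ has order $-2$, and $\phi(c)=O(a^{-3})$. Each contributes $O(a^2)$ to $u(\phi)$.

Near a general point of $\{b=0\}$, five critical points stay finite, with nonzero values. To find the sixth, note that
$$b^8f(x/b^2,y/b^3)=ax^4+a_{12}xy^2+y^3+O(b).$$
The limit has one critical point away from the origin. It is nondegenerate, with value $-y^3/8\ne0$. So $f(c)$ has order $-8$ in $b$, $H(c)$ has order $-6$, and $\phi(c)=O(b^{-9})$. The contribution to $u(\phi)$ is $O(b^5)$.

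It follows that $\Delta_W$ is a polynomial of degree $20$, divisible by neither $a$ nor $b$, and that $u(\phi)$ has poles only along $\Delta_W=0$.

Near the point $f^0$ of Lemma 4.1(b), $\Delta_W$ is divisible by $t_1$ and by $a-\upsilon\delta^2$. Since $\Delta_3$ and $\delta$ are irreducible, $\delta^2\Delta_3$ divides $\Delta_W|_{a=0}$. Both have degree $20$.

Finally, $u(\phi)|_{a=0}$ is the sum over the four critical points of the cubic. These stay finite on $\{\delta\ne0\}$. By (1.2), the difference $u(\phi)|_{a=0}-A_\phi/\Delta_3$ therefore lies in $\mathbb C[W_3][1/\delta]$. For a monomial $\phi$, both terms have $\nu$-weight $\deg\phi-5<0$. That ring has no negative weights, so the difference is zero. ∎

**Proposition 4.4.** $\delta^2\,(I_T)_4\subset J$.

The idea of obtaining equations of Severi strata from a logarithmic $2$-form comes from [CMS], who use its exterior powers. We need a different quadratic expression in such a form.

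*Proof.* Define a rational map $\Lambda:W\dashrightarrow\bigwedge^2W_3^*$ by
$$\Lambda(h,h')=\partial_{h'}u(h)-\partial_hu(h').$$
By Lemma 4.3, its restriction $\Lambda_3$ to $W_3$ is $SL_3$-equivariant, homogeneous of degree $-4$, and regular off $\Delta_3=0$.

Near a curve with $ab\neq0$ whose singularities are nodes $c_i$, formula (1.1) gives
$$\Lambda=\sum_i\frac{\rho_i}{t_i}+\text{holomorphic},\qquad \rho_i(h,h')=h(c_i)\,\square_ih'-h'(c_i)\,\square_ih, \tag{4.1}$$
where $\square_ih=\partial_h(1/H(c_i))$ depends only on the $2$-jet of $h$ at $c_i$. The same formula holds for $\Lambda_3$ near a cubic with affine nodes.

Let $\mathcal C\subset\bigwedge^2W_3^*$ be the set of bivectors $\mathrm{ev}_c\wedge\square$, where $c\in\mathbb P^2$ and $\square$ depends only on $2$-jets at $c$. This set is $SL_3$-stable. Let $Q$ be a quadratic form vanishing on $\mathcal C$.

Since $Q(\rho_i)=0$, the polar terms of $Q(\Lambda)$ have denominators $t_i$ or $t_it_j$ with $i\ne j$. Therefore $\Delta_WQ(\Lambda)$ is regular in codimension one, and it vanishes at three-nodal quartics. So it lies in $I$. In the same way, $\xi_Q=\Delta_3Q(\Lambda_3)$ lies in $(I_T)_4$. Setting $a=0$ gives $\delta^2\xi_Q\in J$.

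The map $Q\mapsto\xi_Q$ is equivariant and $(I_T)_4$ is irreducible. So it remains to find one $Q$ with $\xi_Q\ne0$.

For $\omega\in\bigwedge^2W_3^*$, $0\le s\le3$ and $k\in\{0,1\}$, put $i=\lceil s/2\rceil$, $j=\lfloor s/2\rfloor$ and
$$\omega_{s,k}=\omega(x^i,x^{j+1}y^k)-\omega(x^{i+1},x^jy^k),\qquad Q(\omega)=\sum_{s=0}^3(-1)^s\binom3s\omega_{s,0}\,\omega_{3-s,1}.$$
Suppose $\omega=\mathrm{ev}_c\wedge\square$ with $c=(x_0,y_0)$. The Leibniz rule gives $\omega_{s,k}=L(x^sy^k)$, where
$$L(g)=\square\big((x-x_0)g\big)+g(c)\,\square(x-x_0)$$
depends only on the $1$-jet of $g$ at $c$. So $Q(\omega)=(L\otimes L)\big((x'-x)^3y'\big)=0$. By continuity, $Q$ vanishes on all of $\mathcal C$.

Take the triangle $xy(x+y-1)$ and its nodes $c_1=(0,0)$, $c_2=(1,0)$. Here $H=4xy-(2x+2y-1)^2$. Omitting a common factor $-2$, formula (1.1) gives
$$\square_1h=(h_{xy}+2h_x+2h_y)(c_1),\qquad \square_2h=(h_{xx}-h_{xy}-4h_x+2h_y)(c_2).$$
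Hence $L_1g=(4g+g_y)(c_1)$ and $L_2g=(-8g+2g_x-g_y)(c_2)$. The values for $s=0,1,2,3$ are as follows.

| | $\omega_{s,0}$ | $\omega_{s,1}$ |
|---|---|---|
| $\rho_1$ | $4,\,0,\,0,\,0$ | $1,\,0,\,0,\,0$ |
| $\rho_2$ | $-8,-6,-4,-2$ | $-1,-1,-1,-1$ |

So $Q(\rho_1+\rho_2)=4\cdot(-1)-(-2)\cdot1=-2\ne0$. By (4.1), $Q(\Lambda_3)$ has a nonzero term in $1/(t_1t_2)$. Hence $\xi_Q\ne0$. ∎

### 4.3. A section that does not lift

Let $\mathsf h_{ij}$ be the coefficients of the Hessian covariant of the ternary cubic $\sum_{i+j\le3} a_{ij}x^iy^j$. They have degree $3$ and weight $\nu(a_{ij})+2$. The Hessian of $\ell_1\ell_2\ell_3$ is $2\det(\ell_1,\ell_2,\ell_3)^2\,\ell_1\ell_2\ell_3$. So all the minors $a_{ij}\mathsf h_{i'j'}-a_{i'j'}\mathsf h_{ij}$ lie in $(I_T)_4$.

By Proposition 4.4, the fractions $\delta^2\mathsf h_{ij}/a_{ij}$ glue to a section
$$\sigma\in H^0\big(V\cap\{a=0\},\mathcal O(10)\big),\qquad \nu(\sigma)=2.$$

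Suppose that $H^1(V,\mathcal O(9))=0$. Since $a$ is a nonzerodivisor on $V$, the section $\sigma$ lifts to some $\Phi\in H^0(V,\mathcal O(10))$. We may take $\Phi$ of weight $2$.

**The lift is a polynomial.** Choose the least $j\ge0$ such that $a^j\Phi$ is the restriction of a polynomial $F$. We may take $F$ of weight $2-j$.

Suppose $j\ge1$. Then $F|_{a=0}$ vanishes on $T$ by Lemma 4.1(a). It has weight at most $1$, so it depends only on $(f_3,f_2)$. But a general pair $(f_3,f_2)$ occurs in a triangle: factor $f_3$ into three distinct linear forms and choose their constant terms to obtain $f_2$. So $F|_{a=0}=0$, which contradicts the minimality of $j$.

Hence $\sigma$ is represented by a polynomial $P\in\mathbb C[W_3]$ of degree $10$ and weight $2$. It has two properties:

1. $P(\ell_1\ell_2\ell_3)=2\delta^2\det(\ell_1,\ell_2,\ell_3)^2$.
2. $P(\ell q)$ is divisible by $\epsilon(q)^2$, as a polynomial in $(\ell,q)$.

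Property 1 follows from Lemma 4.1(a). For property 2, Lemma 4.1(b) and the definition of $\sigma$ give $P\in(t_1,t_2,\delta^2)$ near $f^0$. Under $(\ell,q)\mapsto\ell q$, the functions $t_1,t_2$ pull back to zero, and $\delta$ pulls back to a multiple of the irreducible polynomial $\epsilon$.

**No such polynomial exists.** Both properties are preserved by averaging over $SU(2)$ acting on $x,y$. So we may assume that $P$ is $SL_2$-invariant.

Having weight $2$, $P$ is the sum of a term linear in $f_1$ and a term quadratic in $f_2$. Their coefficients are covariants of $f_3$, of order $1$ in the first case and of order $0$ or $4$ in the second. Classically, the covariants of a binary cubic are generated by $\delta$, the Hessian $\mathsf H$ of order $2$, and two covariants of order $3$. Therefore
$$P=\mu\,\delta\,\langle\mathsf H^2,f_2^2\rangle+\mu'\,\delta^2\operatorname{disc}(f_2)$$
for constants $\mu,\mu'$, where $\langle\ ,\ \rangle$ is the invariant pairing of binary quartics.

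Take $\ell=x$ and $q=y^2+sx^2+x$. Then $\epsilon$ and $\delta$ are nonzero multiples of $s$, while $f_2=x^2$ and $\mathsf H=12sx^2-4y^2$. So $P(\ell q)$ is a nonzero constant times $\mu s$. Property 2 forces $\mu=0$.

Property 1 now says that $\mu'\operatorname{disc}(f_2)=2\det(\ell_1,\ell_2,\ell_3)^2$ on all of $T$. The triangle $xy(x+y-1)$ gives $\mu'\ne0$. The concurrent lines $(x+1)\,y\,(x+y+1)$ have $f_2=2xy+y^2$, and they give $\mu'=0$.

This contradiction shows that $H^1(V,\mathcal O(9))\neq0$. ∎
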